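\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Short}{Short}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Loop}{Loop}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Syt}{SYT}
\DeclareMathOperator{\inv}{inv}

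\begin{document}

\title{Schur-Positivity of Short Arcs in Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marmor proved that matchings with a given number of unmatched vertices are Schur-positive with respect to short chords. We extend this theorem to set partitions and determine how far it extends. We prove bijectively that set partitions with a given number of blue blocks and a given number of red non-singleton blocks are Schur-positive with respect to short arcs, and we find their Schur expansion. Two converses follow. First, a nonempty set of partitions of $[N]$ into $b$ blocks that is closed under relabeling is Schur-positive exactly when it consists of all such partitions, or of those with the fewest singletons. Second, we find all the multiplicative block weights that are Schur-positive in every large degree. Finally, we prove the conjecture of Adin and Roichman that ascents and descents are equidistributed in the Schreier graph of perfect matchings.
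\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\PP$ be the set of positive integers, and write $[N]=\{1,\dots,N\}$. A \emph{statistic} on a finite set $\A$ is a function $D:\A\to 2^{[N-1]}$. Its distribution is recorded by
\[
  \Q_D(\A)=\sum_{a\in\A}F_{D(a)},
\]
where the $F_S$ are the fundamental quasisymmetric functions of degree $N$. A symmetric function is \emph{Schur-positive} if its coefficients in the Schur basis are nonnegative. The set $\A$ is Schur-positive with respect to $D$ if $\Q_D(\A)$ is symmetric and Schur-positive. The following problem goes back to Gessel and Reutenauer~\cite{GR}.

\begin{problem}
Determine which natural sets and statistics are Schur-positive.
\end{problem}

The classical examples use descents. They include Knuth classes and standard Young tableaux of a given shape~\cite{Gessel}, conjugacy classes~\cite{GR}, and permutations with a given number of inversions~\cite{AR}. This paper concerns a statistic on set partitions.

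\begin{definition}
Let $\Pi_N$ be the set of partitions of the set $[N]$, and let $\Pi_{N,b}$ consist of those with $b$ blocks. The \emph{type} of $\pi\in\Pi_N$ is the integer partition formed by its block sizes, and $\Pi_\mu$ is the set of all $\pi$ of type $\mu$. An \emph{arc} of $\pi$ is a pair $(i,j)$, $i<j$, of successive elements of one block. It is \emph{short} if $j=i+1$. We put
\[
  \Short(\pi)=\{i\in[N-1]\mid i\text{ and }i+1\text{ lie in the same block of }\pi\},
\]
and call $\pi$ \emph{short-free} if this set is empty. We abbreviate $\Q_{\Short}$ to $\Q$.
\end{definition}

For example, $\Short(128\,|\,37\,|\,456)=\{1,4,5\}$. The partitions of type $(2^n,1^f)$ are the matchings on $N=2n+f$ vertices with $f$ unmatched vertices. They form the set $\M_{N,f}$, and their short arcs are their short chords.

\begin{theorem}[Marmor {\cite[Theorem 1.6]{Marmor}}]
\label{thm:marmor}
For $N=2n+f$,
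\[
  \Q(\M_{N,f})=\sum_{k=0}^n\bigl|\{m\in\M_{N-2k,f}\mid \Short(m)=\emptyset\}\bigr|\,s_{(N-k,k)}.
\]
\end{theorem}

Recently Bagno and Garber~\cite{BG} studied the same statistic on $\Pi_{N,b}$. They found that this set is Schur-positive, also after refining by the number of crossings, and that only hook shapes occur. Other natural sets fail. For instance,
\begin{equation}\label{eq:33}
  \Q(\Pi_{(3,3)})=s_{(6)}+s_{(4,2)}-s_{(3,3)}+s_{(2,2,2)}.
\end{equation}
We place the two known cases in one Schur-positive family, and then show that this family accounts for all the positivity in two general settings.

\begin{definition}
A \emph{colored partition} is a set partition in which every block is red or blue, and no singleton is red. Let $\C_{N,n,f}$ be the set of colored partitions of $[N]$ with $n$ red blocks and $f$ blue blocks. Let $c(N,n,f)$ be the number of its short-free elements. Thus $c(0,0,0)=1$, and $c(N,n,f)=0$ for $n<0$.
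\end{definition}

\begin{theorem}
\label{thm:main}
For all $N\ge1$ and $n,f\ge0$, the set $\C_{N,n,f}$ is Schur-positive with respect to $\Short$, and
\[
  \Q(\C_{N,n,f})=c(N,n,f)\,s_{(N)}+\sum_{\lambda}
  \bigl(c(\lambda_1-\lambda_2,\,n-\lambda_2,\,f)+c(\lambda_1-\lambda_2+1,\,n-\lambda_2+1,\,f)\bigr)\,s_\lambda ,
\]
where the sum is over all $\lambda\vdash N$ with $\lambda_2\ge1$ and $\lambda_3\le1$.
\end{theorem}

The set $\C_{N,n,f}$ is empty for $N<2n+f$. For $N=2n+f$ it is $\M_{N,f}$, and the formula reduces to Theorem~\ref{thm:marmor}. For $n=0$ it is $\Pi_{N,f}$. For $f=0$ it is the set of partitions into $n$ blocks without singletons; for example, $\Q(\C_{5,2,0})=s_{(5)}+s_{(4,1)}+s_{(2,2,1)}$.

The proof is bijective. It extends Marmor's notion of the core of a matching, and it builds on Pechenik's bijections~\cite{Pechenik} between noncrossing partitions without singletons, lattice paths, and tableaux of shape $(k,k,1^j)$. It also gives a refinement by the crossing structure (Corollary~\ref{cor:crossing}).

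Call $\A\subseteq\Pi_N$ \emph{invariant} if it is closed under the action of $S_N$, that is, if it is a union of sets $\Pi_\mu$. Both $\M_{N,f}$ and $\Pi_{N,b}$ are invariant sets with a fixed number of blocks. Our first converse classifies all Schur-positive sets of this kind.

\begin{theorem}
\label{thm:invariant}
A nonempty invariant set $\A\subseteq\Pi_{N,b}$ is Schur-positive with respect to $\Short$ if and only if one of the following holds:
\begin{enumerate}
\item $\A=\Pi_{N,b}$;
\item $N\le 2b$ and $\A=\M_{N,2b-N}$;
\item $N\ge 2b$ and $\A$ consists of the elements of $\Pi_{N,b}$ without singletons.
\end{enumerate}
In particular, $\Pi_\mu$ is Schur-positive if and only if $\mu$ has the form $(N)$, $(2^n,1^f)$ or $(3,2^n)$.
\end{theorem}

One motivation in~\cite{Marmor} is that the short chords of a perfect matching are its loops in a Schreier graph of $S_N$. Theorem~\ref{thm:invariant} settles the Schur-positivity of loops for every transitive action of $S_N$ (Corollary~\ref{cor:loops}).

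The second converse allows any number of blocks and real weights. For a sequence $w=(w_1,w_2,\dots)$, put
\[
  \Q_N^w=\sum_{\pi\in\Pi_N}\Bigl(\prod_{B\in\pi}w_{|B|}\Bigr)F_{\Short(\pi)} .
\]

\begin{theorem}
\label{thm:weights}
For a sequence $w$ of nonnegative real numbers, the following are equivalent:
\begin{enumerate}
\item $\Q_N^w$ is Schur-positive for all $N$.
\item $\Q_N^w$ is Schur-positive for all sufficiently large $N$.
\item There are $\beta,\gamma,\rho\ge0$ such that $w_1=\beta$ and $w_s=(\beta\rho+\gamma)\rho^{s-2}$ for all $s\ge2$, where $0^0=1$.
\end{enumerate}
In that case
\begin{equation}\label{eq:mixture}
  \Q_N^w=\sum_{2n+f\le N}\beta^f\gamma^n\rho^{N-2n-f}\,\Q(\C_{N,n,f}).
\end{equation}
\end{theorem}

This statement has the flavor of the Edrei--Thoma theorem~\cite{Edrei,Thoma} on totally positive sequences, although here only three parameters survive. Matchings are the case $\rho=0$. Taking weights in $\{0,1\}$ gives the following.

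\begin{corollary}
Let $\emptyset\ne K\subseteq\PP$. The partitions of $[N]$ with all block sizes in $K$ form a Schur-positive set for all large $N$ if and only if $K$ is $\{1\}$, $\{2\}$, $\{1,2\}$, $\PP$ or $\PP\setminus\{1\}$.
\end{corollary}

Lastly, the Schreier graph of perfect matchings carries two further statistics, $\Asc$ and $\Des$. Adin and Roichman conjectured that they are equidistributed \cite[Section 6.3]{Marmor}. Theorem~\ref{thm:ascdes} proves this, for any number of unmatched vertices.

The paper is organized as follows. Section~\ref{sec:prelim} collects background. Section~\ref{sec:colored} proves and refines Theorem~\ref{thm:main}. Sections~\ref{sec:invariant} and~\ref{sec:weights} prove Theorems~\ref{thm:invariant} and~\ref{thm:weights}. Section~\ref{sec:further} treats permutations and Schreier graphs, and ends with an open problem.

\section{Preliminaries and notation}
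\label{sec:prelim}

\subsection{Symmetric and quasisymmetric functions}

We refer to \cite[Chapter I]{Macdonald} and \cite[Chapter 7]{EC2} for the facts in this subsection. A composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $N$ cuts $[N]$ into successive intervals $I_1,\dots,I_\ell$ with $|I_s|=\alpha_s$. Let $J_\alpha$ be the set of all $i$ such that $i$ and $i+1$ lie in the same interval. Every subset of $[N-1]$ equals $J_\alpha$ for exactly one $\alpha$. In terms of the monomial quasisymmetric functions $M_\alpha$,
\begin{equation}\label{eq:FM}
  F_S=\sum_{\alpha:\ J_\alpha\cap S=\emptyset}M_\alpha .
\end{equation}

For a standard Young tableau $T$, drawn in English notation, $\Des(T)$ is the set of all $i$ such that $i+1$ lies in a lower row than $i$.

\begin{theorem}[Gessel~\cite{Gessel}]
\label{thm:gessel}
For every $\lambda\vdash N$, we have $s_\lambda=\sum_{T\in\Syt(\lambda)}F_{\Des(T)}$.
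\end{theorem}

Transposing a tableau complements its descent set. Hence the linear involution $F_S\mapsto F_{[N-1]\setminus S}$ sends $s_\lambda$ to $s_{\lambda'}$.

We use the Hall inner product, for which the Schur functions are orthonormal and $\langle G,h_\alpha\rangle$ is the coefficient of $x^\alpha$ in $G$. Products of Schur-positive functions are Schur-positive. If $\nu\le\mu$ in dominance order, then $h_\nu-h_\mu$ is Schur-positive and $x^\nu$ occurs in $s_\mu$. Among the partitions of $N$ with $b$ parts, the \emph{balanced} one, whose parts differ by at most $1$, is the smallest in this order.

\subsection{Invariant weights}

For $B\subseteq[\ell]$, write $\alpha(B)=\sum_{s\in B}\alpha_s$.

\begin{lemma}
\label{lem:monomial}
Let $v:\Pi_N\to\mathbb R$ be a weight whose value $v_\mu$ depends only on the type $\mu$, and put
\[
  G=\sum_{\pi\in\Pi_N}v(\pi)\,F_{[N-1]\setminus\Short(\pi)} .
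\]
Then $G$ is symmetric, and for every composition $\alpha$ of $N$ with $\ell$ parts,
\[
  \langle G,h_\alpha\rangle=\sum_{\sigma\in\Pi_\ell}v_{\mu(\alpha,\sigma)},
\]
where $\mu(\alpha,\sigma)$ has the parts $\alpha(B)$, $B\in\sigma$. The function $\sum_\pi v(\pi)F_{\Short(\pi)}$ is symmetric too, and it is Schur-positive if and only if $G$ is.
\end{lemma}

\begin{proof}
By~\eqref{eq:FM}, the coefficient of $M_\alpha$ in $G$ is the total weight of the $\pi$ with $\Short(\pi)\supseteq J_\alpha$. These are the partitions whose blocks are unions of the intervals $I_s$, so the coefficient is the stated sum. It is unchanged when the parts of $\alpha$ are permuted, so $G$ is symmetric. For the last assertion, apply the involution above.
\end{proof}

\section{Short arcs of colored partitions}
\label{sec:colored}

We encode a colored partition by a short-free colored partition and a path, and then encode the path by a tableau.

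\subsection{Constructing the bijection}

Two operations enlarge a colored partition. \emph{Insertion at $i$} adds $2$ to every vertex $\ge i$ and creates a red block $\{i,i+1\}$. \emph{Doubling at $i$} adds $1$ to every vertex $>i$ and puts the new vertex $i+1$ in the block of $i$. There are no red singletons, so doubling at $i$ never makes $\{i,i+1\}$ a red block. This gives the following.

\begin{observation}
\label{obs:undo}
If $i\in\Short(\pi)$, then $\pi$ arises from exactly one colored partition by exactly one of the two operations at $i$. The operation is insertion if $\{i,i+1\}$ is a red block of $\pi$, and doubling otherwise.
\end{observation}

\begin{definition}
Undoing this operation is a \emph{reduction step}. The \emph{core} of $\pi$ is the short-free colored partition reached by performing reduction steps for as long as possible.
\end{definition}

Proposition~\ref{prop:bijection} shows that the order of the steps is irrelevant. On $\C_{2n+f,n,f}=\M_{2n+f,f}$, this is the core defined in~\cite{Marmor}.

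\begin{definition}
A \emph{path} of length $N$ is a word $u=u_1\cdots u_N$ in the letters $\sU,\sH,\sD$ such that every $\sH$ and every $\sD$ is preceded by strictly more letters $\sU$ than letters $\sD$. Its \emph{height} is the number of letters $\sU$ minus the number of letters $\sD$. We put
\[
  \Des(u)=\{i\in[N-1]\mid u_i\ne\sD\text{ and }u_{i+1}\ne\sU\}.
\]
\end{definition}

A path $u$ of height $m$ divides $[N]$ into \emph{groups}, as follows. Read $u$ from left to right and keep a stack of groups.
\begin{itemize}
\item If $u_i=\sU$, push the new group $\{i\}$.
\item If $u_i=\sH$, add $i$ to the top group.
\item If $u_i=\sD$, add $i$ to the top group and remove that group from the stack.
\end{itemize}
The removed groups are \emph{closed}. The groups $O_1,\dots,O_m$ that remain at the end, listed from the bottom, are \emph{open}.

Let $\kappa$ be a short-free colored partition of $[m]$. Define a colored partition $\Psi(\kappa,u)$ of $[N]$ as follows. Each closed group is a red block. Each block $B$ of $\kappa$ gives a block $\bigcup_{j\in B}O_j$ with the color of $B$.

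For example, let $\kappa$ have the red block $\{1,3\}$ and the blue block $\{2\}$, and let $u=\sU\sH\sU\sU\sH\sD\sH\sU$. The open groups are $\{1,2\}$, $\{3,7\}$ and $\{8\}$. So $\Psi(\kappa,u)$ has the red blocks $\{1,2,8\}$ and $\{4,5,6\}$ and the blue block $\{3,7\}$.

\begin{lemma}
\label{lem:short}
We have $\Short(\Psi(\kappa,u))=\Des(u)$.
\end{lemma}

\begin{proof}
If $u_i=\sD$, then $i$ is the largest element of its block, and $i$ belongs to neither set. Otherwise the group of $i$ is on top of the stack after step $i$. If $u_{i+1}\ne\sU$, then $i+1$ joins that group, and $i$ belongs to both sets. If $u_{i+1}=\sU$, then the group of $i+1$ is placed directly above the group of $i$. These two groups can lie in one block only if both are open. In that case they are $O_j$ and $O_{j+1}$ for some $j$, and they lie in different blocks because $\kappa$ is short-free.
\end{proof}

\subsection{Proof of bijection}

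\begin{proposition}
\label{prop:bijection}
The map $\Psi$ is a bijection onto the colored partitions of $[N]$, from the pairs $(\kappa,u)$ in which $u$ is a path of length $N$ and some height $m$, and $\kappa$ is a short-free colored partition of $[m]$. Every maximal sequence of reduction steps takes $\Psi(\kappa,u)$ to $\kappa$.
\end{proposition}

\begin{proof}
We define the two operations on paths as well. Insertion at $i$ puts new letters $\sU\sD$ in positions $i,i+1$. Doubling at $i$ replaces $u_i=\sU,\sH,\sD$ by $\sU\sH,\sH\sH,\sH\sD$, respectively. Both send paths to paths of the same height. If $i\in\Des(u)$, then $u_iu_{i+1}$ is one of these four pairs, and $u$ arises from a shorter path by the corresponding operation at $i$.

An inserted $\sU\sD$ forms a closed group by itself. Doubling at $i$ adds $i+1$ to the group of $i$. Apart from relabeling, the groups are otherwise unchanged. Hence
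\begin{equation}\label{eq:commute}
  \Psi(\kappa,\varphi(u))=\varphi(\Psi(\kappa,u))
\end{equation}
for each of the operations $\varphi$.

We show by induction on $N$ that every $\pi$ has exactly one preimage. Suppose that $\pi$ is short-free. The only path without descents is $\sU^N$, because the position just before the first other letter would be a descent. By Lemma~\ref{lem:short}, the unique preimage is $(\pi,\sU^N)$.

Now let $i\in\Short(\pi)$, and write $\pi=\varphi(\bar\pi)$ as in Observation~\ref{obs:undo}. Let $(\kappa,\bar u)$ be the preimage of $\bar\pi$. By~\eqref{eq:commute}, $(\kappa,\varphi(\bar u))$ is a preimage of $\pi$. If $(\kappa',u')$ is any preimage of $\pi$, then $i\in\Des(u')$, so $u'=\varphi'(\bar u')$ for an operation $\varphi'$ at $i$. Then $\pi=\varphi'(\Psi(\kappa',\bar u'))$. Observation~\ref{obs:undo} gives $\varphi'=\varphi$ and $\Psi(\kappa',\bar u')=\bar\pi$, so $(\kappa',\bar u')=(\kappa,\bar u)$.

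This argument applies to every $i\in\Short(\pi)$, so no reduction step changes $\kappa$. The last assertion follows.
\end{proof}

We turn to tableaux. Let $u\ne\sU^N$ be a word in $\sU,\sH,\sD$, and let $p_1<\dots<p_t$ be the positions of its letters other than $\sU$. Put
\[
  R_1=\{i\mid u_i=\sU\},\qquad
  R_2=\{p_1\}\cup\{p_{j+1}\mid u_{p_j}=\sD\},\qquad
  R_3=\{p_{j+1}\mid u_{p_j}=\sH\},
\]
where $1\le j<t$. Let $T(u)$ have first row $R_1$, second row $R_2$, and the elements of $R_3$ below them in the first column, each in increasing order. Let $T(\sU^N)$ be the one-row tableau. For paths of height $0$, this is Pechenik's map \cite[Section 2]{Pechenik}. In the example above, $T(u)$ has the rows $(1,3,4,8)$, $(2,7)$, $(5)$, $(6)$.

\begin{lemma}
\label{lem:tableau}
Sending a path $u$ of length $N\ge1$ and height $m$ to $(T(u),m)$ is a bijection onto the pairs $(T,m)$ such that $T\in\Syt(\lambda)$ for some $\lambda\vdash N$ with $\lambda_3\le1$, and
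\[
  m=N\ \text{ if }\lambda=(N),\qquad m\in\{\lambda_1-\lambda_2,\ \lambda_1-\lambda_2+1\}\ \text{ otherwise}.
\]
The path $u$ has $\lambda_1-m$ letters $\sD$, and $\Des(T(u))=\Des(u)$.
\end{lemma}

\begin{proof}
The case $u=\sU^N$ is clear. Any other word is determined by $(R_1,R_2,R_3)$ together with the letter $u_{p_t}$. Every decomposition of $[N]$ into three sets with $\min(R_2\cup R_3)\in R_2$ occurs, with each of the two values of $u_{p_t}$.

The $r$-th element of $R_2$ is the first position $p_j$ that is preceded by exactly $r-1$ letters $\sD$. So $u$ is a path if and only if, for each $r$, the $r$-th element of $R_2$ is preceded by at least $r$ elements of $R_1$. This says exactly that $T(u)$ is a standard Young tableau. The number of letters $\sD$ is $|R_2|$ if $u_{p_t}=\sD$, and $|R_2|-1$ if $u_{p_t}=\sH$. This gives the two values of $m$.

It remains to compare descents. If $u_{i+1}=\sU$, then $i+1$ is in the first row, and $i\notin\Des(T(u))$. Let $u_{i+1}\ne\sU$. If $u_i=\sU$, then $i$ is in the first row and $i+1$ is not. If $u_i=\sH$, then $i+1\in R_3$ lies below all smaller entries. In both cases $i\in\Des(T(u))$. If $u_i=\sD$, then $i+1$ is in the second row and $i$ is not in the first, so $i\notin\Des(T(u))$.
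\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The colored partition $\Psi(\kappa,u)$ has as many blue blocks as $\kappa$, and one additional red block for each letter $\sD$ of $u$. By Proposition~\ref{prop:bijection} and Lemma~\ref{lem:tableau}, the set $\C_{N,n,f}$ is therefore in bijection with the pairs $(\kappa,T)$ in which $(T,m)$ is as in Lemma~\ref{lem:tableau} and $\kappa$ is a short-free element of $\C_{m,\,n-\lambda_1+m,\,f}$. By Lemmas~\ref{lem:short} and~\ref{lem:tableau}, this bijection takes $\Short$ to $\Des(T)$. Now apply Theorem~\ref{thm:gessel}.
\end{proof}

\subsection{Refinements of the bijection}

Fixing $\kappa$ in the last proof gives the following.

\begin{corollary}
\label{cor:core}
Let $\kappa\in\C_{m,n-k,f}$ be short-free, and let $N=m+2k+j\ge1$ with $k,j\ge0$. The elements of $\C_{N,n,f}$ with core $\kappa$ have the generating function
\[
  s_{(m+k,\,k,\,1^j)}+s_{(m+k,\,k+1,\,1^{j-1})},
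\]
where a term is omitted if its index is not a partition.
\end{corollary}

Two arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$. The \emph{crossing graph} of $\pi$ has the arcs as its vertices and the crossing pairs as its edges.

\begin{corollary}
\label{cor:crossing}
The elements of $\C_{N,n,f}$ whose crossing graph has a given isomorphism type form a Schur-positive set. In particular, one may prescribe the number of crossings, or the largest number of pairwise crossing arcs.
\end{corollary}

\begin{proof}
A reduction step removes one short arc, which crosses nothing, and preserves all crossings and noncrossings among the other arcs. Every element of $\C_{N,n,f}$ has $N-n-f$ arcs, so its core determines its crossing graph up to isomorphism. Apply Corollary~\ref{cor:core}.
\end{proof}

\section{Proof of Theorem~\ref{thm:invariant}}
\label{sec:invariant}

The case $N=b$ is trivial, so let $N>b$ and put $t_0=\min(b,N-b)$. The number of non-singleton blocks of an element of $\Pi_{N,b}$ takes exactly the values $1,\dots,t_0$. The sets in (2) and (3) consist of the elements for which it is $t_0$, so they may be identified with $\C_{N,t_0,b-t_0}$. Also $\Pi_{N,b}=\C_{N,0,b}$. Thus all the listed sets are Schur-positive by Theorem~\ref{thm:main}.

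For the converse, let $\A\subseteq\Pi_{N,b}$ be nonempty, invariant and Schur-positive. Let $G=\sum_\tau g_\tau s_\tau$ be the function of Lemma~\ref{lem:monomial} for the indicator of $\A$. The $g_\tau$ are nonnegative integers. We examine $G$ in $b$ variables, and then in $b+1$ variables.

\begin{lemma}
\label{lem:theta}
There is a partition $\theta\vdash N$ with $b$ parts such that
\[
  G(x_1,\dots,x_b)=\sum_{\mu:\ \Pi_\mu\subseteq\A}m_\mu(x_1,\dots,x_b)=s_\theta(x_1,\dots,x_b).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monomial}, $G$ has no monomial in fewer than $b$ variables, and the first equality holds. In particular $G(x_1,\dots,x_{b-1})=0$, so $g_\tau=0$ when $\tau$ has fewer than $b$ parts. Let $\nu\vdash N$ be balanced with $b$ parts. The monomial $x^\nu$ occurs in every $s_\tau$ for which $\tau$ has $b$ parts, and its coefficient in $G$ is at most $1$. Hence the coefficients $g_\tau$ of these shapes sum to at most $1$. They do not all vanish, since $\A\neq\emptyset$.
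\end{proof}

\begin{lemma}
\label{lem:next}
For every $\tau\vdash N$ with $b+1$ parts,
\[
  g_\tau=\sum_j(-1)^{\tau_j+1}(\tau_j+b-j),
\]
where the sum is over the indices $j\in[b+1]$ that satisfy
\begin{equation}\label{eq:admissible}
  \theta_i-\tau_i\in\{0,1\}\ \text{ for }i<j,\qquad
  \tau_{i+1}-\theta_i\in\{0,1\}\ \text{ for }j\le i\le b .
\end{equation}
\end{lemma}

\begin{proof}
Let $C_j$ be $s_\theta$ evaluated at the variables $x_1,\dots,x_{b+1}$ other than $x_j$. The monomials of $G(x_1,\dots,x_{b+1})$ that involve exactly $b$ variables add up to $\sum_jC_j$. By Lemma~\ref{lem:monomial}, the coefficient of a monomial $x^\alpha$ that involves all $b+1$ variables is the number of pairs $\{i,j\}$ such that merging $\alpha_i$ and $\alpha_j$ gives a type in $\A$. For $r\ge1$ we have
\[
  \sum_{s=1}^{r-1}x_i^sx_j^{r-s}=\frac{x_jx_i^r-x_ix_j^r}{x_i-x_j},
\]
so the pair $\{i,j\}$ contributes $(x_jC_j-x_iC_i)/(x_i-x_j)$. Therefore
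\begin{equation}\label{eq:Gb1}
  G(x_1,\dots,x_{b+1})=\sum_{j=1}^{b+1}C_j\Bigl(1+\sum_{i\ne j}\frac{x_j}{x_i-x_j}\Bigr).
\end{equation}

Let $a_\xi=\det(x_i^{\xi_j})$ be the alternant, let $\delta=(b,\dots,1,0)$, and let $\bar\delta=(b-1,\dots,1,0)$. Put $P(z)=\prod_{i\le b}(x_i-z)$. Multiplying the term $j=b+1$ of~\eqref{eq:Gb1} by $a_\delta=a_{\bar\delta}P(x_{b+1})$ gives
\[
  a_{\theta+\bar\delta}\cdot\bigl(P(x_{b+1})-x_{b+1}P'(x_{b+1})\bigr)
  =a_{\theta+\bar\delta}\sum_{k=0}^b(-1)^k(1-k)\,e_{b-k}(x_1,\dots,x_b)\,x_{b+1}^k .
\]
By the Pieri rule, $a_{\theta+\bar\delta}\,e_{b-k}=\sum_\eta a_{\eta+(b,\dots,1)}$ in $b$ variables. Here $\eta=(\eta_1,\dots,\eta_b)$ runs over the partitions of $N-k$, padded with zeros, such that $\theta_i-\eta_i\in\{0,1\}$ for all $i$. The other terms of~\eqref{eq:Gb1} are obtained by permuting the variables. Summing them is a Laplace expansion along the last column, and gives
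\[
  a_\delta\,G(x_1,\dots,x_{b+1})=\sum_{k,\eta}(-1)^k(1-k)\,a_{(\eta_1+b,\,\dots,\,\eta_b+1,\,k)} .
\]
The number $g_\tau$ is the coefficient of $a_{\tau+\delta}$. An index on the right is a rearrangement of $\tau+\delta$ exactly when, for some $j$,
\[
  k=\tau_j+b+1-j,\qquad \eta_i=\tau_i\ \ (i<j),\qquad \eta_i=\tau_{i+1}-1\ \ (i\ge j).
\]
The sign of the rearrangement is $(-1)^{b+1-j}$, and the condition on $\theta_i-\eta_i$ becomes~\eqref{eq:admissible}. Such a $j$ contributes $(-1)^{\tau_j}(1-k)=(-1)^{\tau_j+1}(\tau_j+b-j)$.
\end{proof}

\begin{lemma}
\label{lem:hook}
At most one part of $\theta$ exceeds $2$.
\end{lemma}

\begin{proof}
Suppose that exactly $q\ge2$ parts exceed $2$, and consider the partition
\[
  \tau=(\theta_1,\dots,\theta_{q-2},\ \theta_{q-1}-1,\ \theta_q-1,\ 2,\ \theta_{q+1},\dots,\theta_b).
\]
The index $j=q+1$ satisfies~\eqref{eq:admissible}. We claim that every $j$ satisfying~\eqref{eq:admissible} has $\tau_j=2$. If $j\le q$, the condition fails at $i=q$, since $\tau_{q+1}=2<\theta_q$. So $j\ge q+1$ and $\tau_j\le2$. If $\tau_j=1$, let $i$ be the last index with $\tau_i=2$. Then $q+1\le i<j$ and $\theta_i=\tau_{i+1}=1$, so the condition fails at $i$.

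Thus the sum in Lemma~\ref{lem:next} is nonempty and all its terms are negative. This contradicts $g_\tau\ge0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:invariant}]
By Lemma~\ref{lem:hook},
\[
  s_\theta(x_1,\dots,x_b)=x_1\cdots x_b\cdot s_{(N-b-k,\,1^k)}(x_1,\dots,x_b)
\]
for some $0\le k\le t_0-1$. A monomial of degree $N-b$ that involves exactly $t$ variables has coefficient $\binom{t-1}{k}$ in this hook Schur function. Indeed, a semistandard hook tableau of given content is determined by which $k$ of the $t-1$ nonminimal values appear below the corner.

By Lemma~\ref{lem:theta}, the indicator of $\A$ therefore equals $\binom{t-1}{k}$ on the partitions with $t$ non-singleton blocks. In particular $\binom{t_0-1}{k}\le1$, so $k=0$ or $k=t_0-1$. The first case is (1), and the second is (2) or (3).

Finally, the set in (1) has a single type exactly when $b=1$ or $b\ge N-1$. The set in (2) always has a single type. The set in (3) has a single type exactly when $b=1$ or $N\le2b+1$. This gives the stated list of types.
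\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}
\label{sec:weights}

Assume (3). Give a blue block of size $s\ge1$ the weight $\beta\rho^{s-1}$, and a red block of size $s\ge2$ the weight $\gamma\rho^{s-2}$. Summing over the allowed colors gives $w_s$. This proves~\eqref{eq:mixture}, so (1) follows from Theorem~\ref{thm:main}. Clearly (1) implies (2).

For the rest of the section, assume that $\Q_N^w$ is Schur-positive for all $N\ge N_0$. Define a linear functional $L$ on symmetric functions by
\begin{equation}\label{eq:L}
  L(h_{\alpha_1}\cdots h_{\alpha_\ell})=\sum_{\sigma\in\Pi_\ell}\ \prod_{B\in\sigma}w_{\alpha(B)} .
\end{equation}
By Lemma~\ref{lem:monomial}, $L$ is nonnegative on every homogeneous Schur-positive function of degree at least $N_0$.

\subsection{Weights with finite support}

Suppose that $w$ has finite support, and that the largest $r$ with $w_r>0$ is at least $3$. For $j\ge1$, put
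\[
  \mu=\bigl(r^{(r-2)rj},\,1^{rj}\bigr),\qquad \nu=\bigl((r-1)^{(r-1)rj}\bigr),
\]
where the exponents are multiplicities. These partitions have the same size and the same number of parts, and $\nu$ is balanced. Hence $L(h_\nu)\ge L(h_\mu)$ for large $j$.

Since $2(r-1)>r$, only the partition $\sigma$ into singletons contributes to $L(h_\nu)$. For $L(h_\mu)$, keep only the terms that group the parts $1$ into $j$ blocks of size $r$ and leave the other parts alone. We obtain
\[
  w_{r-1}^{(r-1)rj}\ \ge\ w_r^{(r-2)rj+j}\,\frac{(rj)!}{(r!)^j\,j!}.
\]
The right side grows faster than any exponential in $j$, a contradiction. So if $w$ has finite support, then $w_s=0$ for $s\ge3$, and (3) holds with $\rho=0$.

\subsection{Weights with infinite support}

Now assume that $w$ has infinite support.

\begin{lemma}
\label{lem:ratio}
The weights $w_r$ are positive for large $r$, and $w_{r+1}/w_r$ tends to a finite limit $\rho\ge0$. Moreover, $w_s\ge\rho w_{s-1}$ for all $s\ge2$.
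\end{lemma}

\begin{proof}
For $r\ge s\ge2$ with $r+s\ge N_0$,
\begin{equation}\label{eq:tworow}
  0\le L(s_{(r,s)})=L(h_rh_s-h_{r+1}h_{s-1})=w_rw_s-w_{r+1}w_{s-1}.
\end{equation}
If $w_{s-1}>0$, then choosing a large $r$ with $w_{r+1}>0$ shows that $w_s>0$. So the weights are eventually positive. Taking $r=s$ shows that the ratios are eventually nonincreasing, so they converge. Finally, divide~\eqref{eq:tworow} by $w_r$ and let $r\to\infty$.
\end{proof}

Put
\[
  W(z)=\sum_{s\ge1}w_s\frac{z^s}{s!},\qquad g=W',\qquad y=\frac{g'}{g}.
\]
By Lemma~\ref{lem:ratio}, $W$ is an entire function of exponential type. It is not a polynomial. The function $y$ is positive on $(0,\infty)$. It is an average of the ratios $w_{j+2}/w_{j+1}$ with weights proportional to $w_{j+1}z^j/j!$, apart from finitely many terms that are negligible as $z\to\infty$. Hence $y(z)\to\rho$ as $z\to+\infty$.

The next lemma turns Schur-positivity into a differential inequality.

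\begin{lemma}
\label{lem:ode}
For all large real $z$, we have $y'\le0$ and $y''+yy'\ge0$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:L} to $h_1^jh_\alpha$. Each of the $j$ new parts either joins a block that contains a part of $\alpha$, or lies in a block of new parts only. The exponential formula gives
\begin{equation}\label{eq:tilt}
  \sum_{j\ge0}L(h_1^jh_\alpha)\frac{z^j}{j!}=e^{W(z)}\sum_{\sigma\in\Pi_\ell}\ \prod_{B\in\sigma}W^{(\alpha(B))}(z).
\end{equation}
In other words, this series is obtained from $L(h_\alpha)$ by replacing each $w_s$ with the derivative $W^{(s)}$ and multiplying by $e^W$.

We use two Schur-positive functions, expanded by the Jacobi--Trudi identity:
\begin{align*}
  \phi_1&=s_{(2,2)}=h_2^2-h_3h_1,\\
  \phi_2&=s_{(2,2,2)}+s_{(3,3)}=h_2^3-2h_3h_2h_1+h_4h_1^2+2(h_3^2-h_4h_2).
\end{align*}
By~\eqref{eq:L}, $L(\phi_1)=w_2^2-w_1w_3$, and
\begin{align*}
  L(h_2^3)&=w_2^3+3w_2w_4+w_6,\\
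  L(h_3h_2h_1)&=w_1w_2w_3+w_1w_5+w_2w_4+w_3^2+w_6,\\
  L(h_4h_1^2)&=w_1^2w_4+2w_1w_5+w_2w_4+w_6,\\
  L(h_3^2-h_4h_2)&=w_3^2-w_2w_4 .
\end{align*}
Thus $L(\phi_2)=w_2^3-2w_1w_2w_3+w_1^2w_4$, as an identity of polynomials in the weights. By~\eqref{eq:tilt}, we have $\sum_jL(h_1^j\phi_i)z^j/j!=e^WE_i$, where
\[
  E_1=(g')^2-gg''=-g^2y',\qquad E_2=(g')^3-2gg'g''+g^2g'''=g^3(y''+yy').
\]
The last equality uses $g''/g=y'+y^2$ and $g'''/g=y''+3yy'+y^3$.

All but finitely many Taylor coefficients of $e^WE_i$ are nonnegative. If infinitely many are positive, then $E_i(z)>0$ for large real $z$. Otherwise $e^WE_i$ is a polynomial, and we claim that $E_i=0$. If not, then $E_i$ is an entire function of finite order with finitely many zeros. By Hadamard's theorem, $E_i=P_1e^{P_2}$ for polynomials $P_1,P_2$. Then $e^{W+P_2}$ is rational, hence constant, and $W$ is a polynomial. This is a contradiction. In both cases $E_i(z)\ge0$ for large real $z$.
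\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:weights}]
By Lemma~\ref{lem:ode}, there is a ray $[z_0,\infty)$ on which $y$ decreases to $\rho$ and $y'+y^2/2$ is nondecreasing. So $y'$ has a limit, which is $0$ because $y$ converges. Hence
\begin{equation}\label{eq:riccati}
  y'\le-\tfrac12\,(y^2-\rho^2)\qquad(z\ge z_0).
\end{equation}

Suppose that $\rho=0$. Then $(1/y)'\ge1/2$, so $y\le2/(z-z_0)$ and $g(z)=O(z^2)$. This is impossible, since $g$ has nonnegative coefficients and is not a polynomial.

So $\rho>0$, and~\eqref{eq:riccati} gives $(y-\rho)'\le-\rho(y-\rho)$. Thus $0\le y-\rho\le Ce^{-\rho z}$ on the ray, for some constant $C$. Now $y-\rho$ is the logarithmic derivative of $g(z)e^{-\rho z}$. So this function increases to a finite limit $A$, and
\[
  0\le\log A-\log\bigl(g(z)e^{-\rho z}\bigr)\le Ce^{-\rho z}/\rho .
\]
Since $1-e^{-x}\le x$, it follows that
\begin{equation}\label{eq:bounded}
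  0\le Ae^{\rho z}-g(z)\le AC/\rho\qquad(z\ge z_0).
\end{equation}

By Lemma~\ref{lem:ratio}, the sequence $w_{j+1}/\rho^j$, $j\ge0$, is nondecreasing. Its mean under the Poisson distribution with parameter $\rho z$ is $g(z)e^{-\rho z}$, so its limit is $A$. Therefore
\[
  Ae^{\rho z}-g(z)=\sum_{j\ge0}(A\rho^j-w_{j+1})\frac{z^j}{j!}
\]
has nonnegative coefficients, and by~\eqref{eq:bounded} it must be constant. So $w_1\le A$ and $w_s=A\rho^{s-1}$ for $s\ge2$. This is (3), with $\beta=w_1$ and $\gamma=(A-w_1)\rho$.
\end{proof}

\begin{remark}
Testing boundedly many degrees cannot suffice. Take $w_s=t/(s-1)!$. Then $L(s_\lambda)$ is a polynomial in $t$ of degree $\ell(\lambda)$, with leading coefficient
\[
  \det\bigl(1/(\lambda_i-i+j-1)!\bigr)=|\Syt(\nu)|/|\nu|!>0,
\]
where $\nu$ is $\lambda$ without its first column. So $\Q_N^w$ is Schur-positive in any prescribed finite range of degrees once $t$ is large, although $w$ does not satisfy (3).
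\end{remark}

\section{Further remarks and open problems}
\label{sec:further}

\subsection{Conjugacy classes}

A matching is also an involution. For $\sigma\in S_N$, put $\Succ(\sigma)=\{i\mid\sigma(i)=i+1\}$. On involutions this statistic is $\Short$.

\begin{proposition}
Theorems~\ref{thm:main} and~\ref{thm:invariant} remain true when set partitions, blocks and $\Short$ are replaced by permutations, cycles and $\Succ$. In particular, a conjugacy class is Schur-positive with respect to $\Succ$ if and only if its cycle type is $(N)$, $(2^n,1^f)$ or $(3,2^n)$.
\end{proposition}

\begin{proof}
In Section~\ref{sec:colored}, let insertion create a red $2$-cycle, and let doubling place $i+1$ directly after $i$ in its cycle. Observation~\ref{obs:undo} still holds. Let $\Psi(\kappa,u)$ send each nonmaximal element of a group to the next one. Let it send the maximum of a closed group to the minimum of that group, and $\max O_j$ to $\min O_{\kappa(j)}$. Then~\eqref{eq:commute} still holds, and so does Lemma~\ref{lem:short}, because $\kappa(j)\ne j+1$ for all $j$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.

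In Lemma~\ref{lem:monomial}, the sum now runs over the permutations of the $\ell$ intervals. So each term is multiplied by $\prod_B(|B|-1)!$, and $G$ is still symmetric. If there are $b$ cycles and $\ell\le b+1$, this factor is $1$. Section~\ref{sec:invariant} uses only these coefficients, so it applies unchanged.
\end{proof}

\subsection{Loops of Schreier graphs}

Let $S_N$ act transitively on a set $X$, and let $s_i=(i\ \,i+1)$. For $x\in X$, put $\Loop(x)=\{i\mid s_i\cdot x=x\}$. The transpositions that fix $x$ are those that lie within the blocks of some set partition $\pi_x$, and $\Loop(x)=\Short(\pi_x)$. The map $x\mapsto\pi_x$ is equivariant, so it maps $X$ onto some $\Pi_\mu$ with fibers of equal size. Theorem~\ref{thm:invariant} now gives the following.

\begin{corollary}
\label{cor:loops}
A transitive $S_N$-set is Schur-positive with respect to $\Loop$ if and only if the transpositions in a point stabilizer generate a Young subgroup of type $(N)$, $(2^n,1^f)$ or $(3,2^n)$.
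\end{corollary}

\subsection{The involutive length}

Let $N=2n+f$, and let $m_0\in\M_{N,f}$ have the chords $(1,2),\dots,(2n-1,2n)$. The \emph{involutive length} $\hat\ell(m)$ of Adin, Postnikov and Roichman~\cite{APR} is the distance from $m_0$ to $m$ in the Schreier graph of $\M_{N,f}$ with respect to the generators $s_i$. Put
\[
  \Asc(m)=\{i\mid\hat\ell(s_i\cdot m)>\hat\ell(m)\},\qquad
  \Des(m)=\{i\mid\hat\ell(s_i\cdot m)<\hat\ell(m)\}.
\]
For $f=0$, Adin and Roichman asked whether $\Des$ is Schur-positive, and conjectured that it is equidistributed with $\Asc$. The conjecture is recorded in \cite[Section 6.3]{Marmor}, with a verification for $N\le14$.

\begin{theorem}
\label{thm:ascdes}
The statistics $\Asc$ and $\Des$ are equidistributed on $\M_{N,f}$, and
\[
  \Q_{\Asc}(\M_{N,f})=\Q_{\Des}(\M_{N,f})=h_f\sum_{\lambda\vdash n}s_{2\lambda}.
\]
In particular, both are Schur-positive.
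\end{theorem}

The proof rests on the uniqueness of extremal elements in the orbits of Young subgroups. This is a feature of the quasiparabolic sets of Rains and Vazirani~\cite{RV}, which include the perfect matchings; see Marberg and Zhang~\cite{MZ} for related insertion algorithms. We give a direct argument.

\begin{proof}
Extend $m$ to a fixed-point-free involution $\hat m$ of $[N+f]$ by matching its unmatched vertices, in increasing order, to $N+1,\dots,N+f$. We have $s_i\cdot m=m$ exactly when $(i,i+1)$ is a chord or both vertices are unmatched. Otherwise $s_i\cdot m$ extends to $s_i\hat ms_i$. In that case call $i$ \emph{rising} if $\hat m(i)<\hat m(i+1)$, and \emph{falling} if $\hat m(i)>\hat m(i+1)$. Applying $s_i$ changes the inversion number $\inv(\hat m)$ by $+2$ or $-2$, respectively.

Fix a composition $\alpha$ with intervals $I_1,\dots,I_\ell$, and let $S_\alpha$ be its Young subgroup. We claim that each $S_\alpha$-orbit contains exactly one matching with no falling index in $J_\alpha$, and exactly one with no rising index in $J_\alpha$. They exist: minimize or maximize $\inv(\hat m)$ on the orbit.

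For uniqueness, put $I_{\ell+1}=\{N+1,\dots,N+f\}$ and $I_{st}=\{i\in I_s\mid\hat m(i)\in I_t\}$, for $s\le\ell$ and $t\le\ell+1$. The numbers $|I_{st}|$ are constant on an orbit. We show that they determine the matching in each case.

Suppose that no index in $J_\alpha$ is rising. Then $I_{s,\ell+1},\dots,I_{s1}$ are successive subintervals of $I_s$, and $\hat m$ maps $I_{st}$ decreasingly onto $I_{ts}$ for all $s,t\le\ell$. This determines $m$.

Suppose that no index in $J_\alpha$ is falling. Then $I_{s1},\dots,I_{s,\ell+1}$ are successive subintervals of $I_s$, and $\hat m$ maps $I_{st}$ increasingly onto $I_{ts}$ for distinct $s,t\le\ell$. If $I_{ss}$ is nonempty, its least element $i$ is matched to $i+1$. Indeed, if $j=\hat m(i)>i+1$, then $\hat m(j-1)>i=\hat m(j)$ and $j-1$ is falling. Repeating this argument shows that $I_{ss}$ is matched in consecutive pairs. This determines $m$, and proves the claim.

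For $\alpha=(N)$, we see that $m_0$ is the only matching with no falling index. Hence $\hat\ell(m)=(\inv(\hat m)-\inv(\hat m_0))/2$. So $\Asc(m)$ is the set of rising indices and $\Des(m)$ is the set of falling indices.

By the claim and~\eqref{eq:FM}, the coefficient of $M_\alpha$ in each of $\Q_{\Asc}$ and $\Q_{\Des}$ is the number of $S_\alpha$-orbits. The two functions are thus equal. Since the $F_S$ are linearly independent, the statistics are equidistributed.

The argument also shows that an orbit is specified by the number of chords joining $I_s$ to $I_t$ for each $s\le t\le \ell$, and the number of unmatched vertices in each $I_s$. So the common function is the part of degree $N$ of $h_f\prod_{s\le t}(1-x_sx_t)^{-1}$. Littlewood's identity $\prod_{s\le t}(1-x_sx_t)^{-1}=\sum_\lambda s_{2\lambda}$ \cite[Section I.5, Example 5]{Macdonald} completes the proof.
\end{proof}

\subsection{Invariant sets with a varying number of blocks}

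Theorem~\ref{thm:invariant} fixes the number of blocks, and Theorem~\ref{thm:weights} requires multiplicative weights. We do not have a classification when both assumptions are dropped. Negative terms can then cancel between different numbers of blocks. By~\eqref{eq:33} and Theorem~\ref{thm:marmor},
\[
  \Q\bigl(\Pi_{(3,3)}\cup\Pi_{(2,2,2)}\bigr)=6s_{(6)}+s_{(5,1)}+s_{(4,2)}+s_{(2,2,2)}.
\]

\begin{problem}
Classify the Schur-positive invariant subsets of $\Pi_N$ that are not unions of the sets in Theorem~\ref{thm:invariant}.
\end{problem}

\end{document}
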